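\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}\newcommand{\p}{\mathfrak p}\newcommand{\s}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}\newcommand{\gl}{\mathfrak{gl}}\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}\newcommand{\so}{\mathfrak{so}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\csp}{\mathfrak{csp}}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\un}{\underline n}\newcommand{\ta}{\tilde\alpha}
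\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Der}{Der}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Coind}{Coind}\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Lie-Yamaguti algebras in prime characteristic]{Irreducible Lie-Yamaguti algebras of Generic Type in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benito, Elduque and Mart\'{\i}n-Herce classified the irreducible Lie-Yamaguti algebras of generic type over algebraically closed fields of characteristic zero. Here they are classified in every characteristic $p>5$, with no restriction on the dimension or on the simple Lie algebras involved. The algebras of characteristic zero persist, suitably modified, outside an explicit set of primes. The only further ones are two infinite families of vector fields tangent to a contact distribution, and one algebra of dimension $38$ in characteristic $7$.
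\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\h\oplus\m$ be a reductive decomposition of a Lie algebra, so that $\h$ is a subalgebra and $[\h,\m]\subseteq\m$. The products
\begin{equation}\label{prod}
x\cdot y=\pi_\m([x,y]),\qquad [x,y,z]=[\pi_\h([x,y]),z]
\end{equation}
make $\m$ a \emph{Lie-Yamaguti algebra} (LY-algebra). Every LY-algebra arises in this way from its standard enveloping algebra $\g(\m)=D(\m,\m)\oplus\m$, where $D(\m,\m)$ is spanned by the maps $[x,y,\cdot\,]$ \cite{Yam}. Following \cite{BEM09}, $\m$ is \emph{irreducible of generic type} if $\g(\m)$ and $D(\m,\m)$ are simple and $\m$ is an irreducible $D(\m,\m)$-module.

\begin{definition}
A \emph{generic pair} $(\g,\h)$ consists of a simple Lie algebra $\g$ and a simple subalgebra $\h$ such that $\g=\h\oplus\m$ for some irreducible $\h$-submodule $\m$.
\end{definition}

For such a pair, $\pi_\h([\m,\m])+\m$ and the annihilator of $\m$ in $\h$ are ideals of $\g$. Hence $\g=\g(\m)$ and $\h=D(\m,\m)$, and it is enough to find the generic pairs and their complements.

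In characteristic zero this is done in \cite{BEM11}, in agreement with Wolf's list of isotropy irreducible spaces \cite{Wolf}. Wang and Ziller \cite{WZ} had explained the classical part of that list by means of symmetric spaces. In characteristic $p$ complete reducibility fails, and $\g$ and $\h$ may be of Cartan type. Reductive pairs of algebraic groups are studied in \cite{BMR,Goo}, and the maximal subalgebras of the exceptional algebras are known in good characteristic \cite{PSt}. We know of no earlier classification of the generic pairs in any prime characteristic. Our result is the following.

\begin{theorem}\label{main}
Over an algebraically closed field of characteristic $p>5$, the finite dimensional generic pairs are, up to isomorphism, exactly the following:
\begin{itemize}
\item[(i)] $\bigl(W(2r+1;\un),K(2r+1;\un)\bigr)$, with $r\ge1$, $p\nmid(r+1)(r+2)$ and $\un$ arbitrary;
\item[(ii)] $\bigl(S(2r+1;\un)^{(1)},K(2r+1;\un)\bigr)$, with $p\mid r+1$ and $\un$ arbitrary;
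\item[(iii)] $(\so_{n+1},\so_n)$ with $n\ge5$, and the pairs in Table~\ref{tab} whose index is not divisible by $p$;
\item[(iv)] the symmetric pairs $(F_4,B_4)$, $(E_6,F_4)$, $(E_6,C_4)$, $(E_7,A_7)$, $(E_8,D_8)$; for $p\ge11$, the pairs $(G_2,A_1)$, $(E_6,G_2)$, $(E_7,A_2)$; and for $p=7$, the pair $(F_4,G_2)$.
\end{itemize}
In (iv), $\h$ is the Lie algebra of the maximal connected subgroup of the given type. In every case the complement $\m$ is unique. These complements, with the products \eqref{prod}, are all the irreducible LY-algebras of generic type.
\end{theorem}

The splitting behind (i) is well known for smooth contact manifolds (see Ovsienko \cite{Ovs}), and the embedding $G_2<F_4$ is due to Testerman \cite{Tes}. The main work is to show that nothing else occurs.

Section 2 constructs the pairs (i) and (ii), and Section 3 shows that they are the only ones with $\g$ of Cartan type. Sections 4, 5 and 6 treat the special linear, the orthogonal and symplectic, and the exceptional enveloping algebras. Section 7 is an appendix on algebras of Cartan type, whose notation is used from Section 3 on. An epilogue contains Table~\ref{tab} and says what remains open.

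From now on \emph{the ground field $k$ is algebraically closed of characteristic $p>5$, and all algebras and modules are finite dimensional}. By the Block--Wilson--Strade--Premet theorem \cite{PS}, a simple Lie algebra is then either classical (exceptional types included) or of Cartan type. We write $\psl(V)$ for $\spl(V)$ modulo its center. A \emph{sandwich} is an element $c$ with $(\ad c)^2=0$.

\begin{lemma}\label{basic}
Let $(\g,\h)$ be a generic pair.
\begin{itemize}
\item[(i)] The only subalgebras normalized by $\h$ are $0$, $\h$ and $\g$. In particular, $\h$ is maximal and self-normalizing.
\item[(ii)] The $p$-closure of $\ad\h$ in $\Der\g$ acts faithfully on $\h$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Such a subalgebra $R$ either contains $\h$, and then it is $\h$ or $\g$, or meets $\h$ trivially. In the second case $R\ne0$ would give $\g=\h\oplus R$, making $R$ an ideal.

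(ii) An element of the $p$-closure that kills $\h$ acts on $\m$ as a scalar $c$, by Schur's Lemma. As $\pi_\h([\m,\m])\ne0$, we get $2c=0$.
\end{proof}

\section{Contact algebras}

Let $\cO=\cO(2r+1;\un)$ be the divided power algebra in variables $x_1,\dots,x_r$, $y_1,\dots,y_r$, $t$. Let $\zeta$ be its monomial of top degree, and let $W=W(2r+1;\un)$. Put
\[
T=\partial_t,\qquad P_i=\partial_{x_i}+\tfrac12y_iT,\qquad Q_i=\partial_{y_i}-\tfrac12x_iT,
\]
so that $[Q_i,P_i]=T$. Let $U$ be the linear span of the $P_i$ and $Q_i$, and let $\cD=\cO U$. For $f\in\cO$ put
\[
f^\sharp=\sum_i\bigl(P_i(f)Q_i-Q_i(f)P_i\bigr),\qquad X_f=fT+f^\sharp .
\]
The contact algebra $K=K(2r+1;\un)=\{X_f:f\in\cO\}$ is the stabilizer of $\cD$, and $W=K\oplus\cD$. It is simple if $p\nmid r+2$; otherwise its simple derived algebra has codimension one. A direct computation gives, for $Y\in U$,
\begin{equation}\label{cont}
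[Y,X_f]=(Yf)^\sharp+(Tf)Y,\qquad \dv f^\sharp=rTf,\qquad \dv X_f=(r+1)Tf .
\end{equation}
If $p\mid r+1$, then $K$ is perfect and divergence free, so it lies in $S^{(1)}=S(2r+1;\un)^{(1)}$.

\begin{theorem}\label{contact}
If $p\nmid(r+1)(r+2)$, then $\m=\cD$ is an irreducible complement of $K$ in $W$. If $p\mid r+1$, then $\m=\cD\cap S^{(1)}$ is an irreducible complement of $K$ in $S^{(1)}$.
\end{theorem}

\begin{proof}
The subalgebra $K_-$ spanned by $T$ and the $X_{x_i},X_{y_i}$ acts nilpotently on $\cD$, and its space of invariants is $U$. The $X_f$ with $f$ quadratic in the $x_i,y_i$ form a copy of $\fsp_{2r}$ acting irreducibly on $U$. So every nonzero submodule of $\cD$ contains the submodule $R$ generated by $U$. We must show that $R=\m$.

Write $E\in\cD$ as $\sum a_jY_j$, where $\{Y_j\}$ is a basis of $U$. By \eqref{cont},
\begin{equation}\label{key}
(\dv E)^\sharp+[T,E]=\sum_j[Y_j,X_{a_j}]\in R .
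\end{equation}
In the second case of the theorem this gives $[T,\m]\subseteq R$. In the first case, $E=f^\sharp$ gives $(r+1)(Tf)^\sharp\in R$, and then \eqref{key} applied to $[T,E]$ gives $[T,[T,E]]\in R$. In both cases $T^2$ kills $\m/R$, and hence so does $(\ad T)^3X_{t^{(3)}}=T$. Since $K$ is simple, $[K,\m]\subseteq R$.

It remains to check that $[K,\m]=\m$. In the first case, $\cD=[K_-,\cD]+\zeta U$ and $[\fsp_{2r},\zeta U]=\zeta U$. In the second case, $S^{(1)}$ is a quotient of the module $\Omega$ of $(2r-1)$-forms, and $\Omega=K_-\Omega+\zeta\Omega$. The field $2X_t=2t\partial_t+\sum(x_i\partial_{x_i}+y_i\partial_{y_i})$ acts on $\zeta\Omega$ with eigenvalues $-2$ and $-3$, because $p\mid 2r+2$. Thus $[K,S^{(1)}]=S^{(1)}$, and the same holds for the summand $\m$.
\end{proof}

The products are explicit. If $E,F,G\in\m$ and $[E,F]\equiv fT \pmod\cD$, then $E\cdot F=[E,F]-X_f$ and $[E,F,G]=[X_f,G]$. The smallest of these algebras has dimension $2p^3$.

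\section{Cartan type case}

Let $(\g,\h)$ be a generic pair with $\g$ of Cartan type. We attach to $\g$ the objects $\cO,\p,N,d,W,V,M,\phi$ of Subsection~\ref{cartan}. Let $\cH$ be the $p$-closure of $\h$ in $\Der\cO$, and let $\cL$ be the stabilizer of $\p$ in $\cH$. By Lemma~\ref{basic} and (C1), $\cH$ acts faithfully on $\h$, so it is the minimal $p$-envelope of $\h$. Also $\h\not\subseteq\g_{(0)}$, since $\h$ is maximal and $\g_{(0)}$ is not simple.

Projecting the conclusion of Lemma~\ref{tools}(iii) onto $\h$ gives:
\begin{itemize}
\item[$(*)$] Let $x\in\h$ satisfy $x^p=0$ and $x\notin(\ad x)^4\h$. If $\g$ is of type $S$, assume also that $x\in[x,\h]$. Then $x\in\cL$.
\end{itemize}

\begin{lemma}\label{trans}
The algebra $\h$ is of Cartan type, and $\cH$ is transitive on $\cO$.
\end{lemma}

\begin{proof}
If $\h$ were classical, $(*)$ would apply to all its root vectors. They generate $\h$, so we would have $\h\subseteq\g_{(0)}$.

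Suppose that the largest $\h$-stable ideal $J\subseteq\p$ is nonzero. By Subsection~\ref{coind}, $\dim\cO/J\le N/p$, and there is $z\in J\setminus\p^2$. The subalgebra $\g\cap JW\subseteq\g_{(0)}$ is normalized by $\h$, so it is zero. Hence $\dim\g\le dN/p$, which contradicts (C1) in types $W$ and $S$. In types $H$ and $K$, the subspace $\phi(z^2M)\subseteq JW$ has dimension at least $(p-2)N/p-1$. It meets $\g$, which has codimension at most one in $\phi(M)$. This is again a contradiction.
\end{proof}

Denote the objects attached to $\h$ by $\cO',\p',N'$, and so on. The algebra $\cH$ is also the $p$-closure of $\h$ in $\Der\cO'$. Let $\cS$ be the stabilizer of $\p'$ in $\cH$, and let $\s=\h\cap\cS$.

\begin{lemma}
$\cL\subseteq\cS$.
\end{lemma}

\begin{proof}
The subspace $\fn=\h\cap\g_{(1)}$ is $\cL$-stable and consists of $\ad$-nilpotent elements. Suppose that $x\in\cL\setminus\cS$. Choose $z\in\p'$ with $x(z)$ invertible, and put $B=z^{p-1}M'$ and $B_0=\{q\in B:\phi'(q)\in\h\}$. By Lemma~\ref{tools}(i), the elements of $\phi'(B_0)$ act with square zero on $\h$ and on $\m$. They are therefore sandwiches of $\g$, and $\phi'(B_0)\subseteq\fn$ by (C2).

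Write $x$ as a linear combination of iterated $p$-th powers of elements of $\h$, and let it act on $M'$ by the same expression. This action obeys the Leibniz rule and commutes with $\phi'$. By induction, $\sum_{i\le j}x^iB\supseteq z^{p-1-j}M'$, so $M'=\sum_{j<p}x^jB$.

If $\h$ is of type $W$, then $B=B_0$. Otherwise $B=B_0+\zeta'M'$ by (C3). In that case $\zeta'\in\p'^{\,2(p-1)}$, so $x^j(\zeta'M')\subseteq\p'^{\,p-1}M'$ for $j<p$. In all cases
\[
\h\subseteq\phi'(M')\subseteq\fn+\p'^{\,2}W'.
\]
Thus every element of $\s$ acts on $\h/\s$ as some element of $\fn$ does, hence nilpotently. This contradicts (C2).
\end{proof}

\begin{lemma}\label{equal}
$\cL=\cS$.
\end{lemma}

\begin{proof}
Put $E=W$ if $\g$ is of type $W$ or $S$, and $E=M$ otherwise. By Subsection~\ref{coind},
\[
E=\Coind_\cS^\cH A,\qquad\text{where } A=\Coind_\cL^\cS F\text{ and } F=E/\p E .
\]
Both $\h$ and $\m$ are composition factors of $E$, and $\dim\g>\frac2p\dim E$ by (C1). Since coinduction is exact, $A$ has a composition factor $A_0$ with
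\begin{equation}\label{big}
\dim A_0>\tfrac1p\dim A .
\end{equation}

Let $\cN$ be the kernel of the action of $\cS$ on $\h/\s$, or on the contact hyperplane if $\h$ is of type $K$. It is a $p$-nilpotent ideal (see the proof of Lemma~\ref{tools}(i); in type $K$ the hyperplane generates $\h/\s$ under the bracket). As $\cS$ normalizes $\s$, (C2) shows that $\cS/\cN$ is one of $\gl,\spl,\csp,\fsp$. Let $\cS_1/\cN$ be its derived algebra.

\emph{Step 1: $\cN\subseteq\cL$.} The module $A$ is free over the truncated polynomial algebra $\Coind_\cL^\cS k$. Filter it by the powers of the maximal ideal. The leading term of any $x\in\cS\setminus\cL$ is a nonzero derivation with constant coefficients, so $\dim\ker(x|_A)\le\frac1p\dim A$. Since $\cN$ kills $A_0$, \eqref{big} gives the claim.

\emph{Step 2: it suffices to prove that $\cS_1\subseteq\cL$.} If so, $\cL$ is an ideal of $\cS$, and $A$ has an $\cL$-stable filtration with all factors isomorphic to $F$. An irreducible restricted module for $\gl$ or $\csp$ stays irreducible for the derived algebra. So $A_0$ is $\cL$-irreducible and $\dim A_0\le\dim F$. Now \eqref{big} forces $\cL=\cS$.

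\emph{Step 3: types $H$ and $K$.} Here $\cS_1\subseteq\cL$ follows from Step 1, $(*)$ and Lemma~\ref{tools}(ii) applied to $\h$.

\emph{Step 4: types $W$ and $S$.} We have $\cO'=\Coind_\cS^\cH k\subseteq\Coind_\cL^\cH k=\cO$. Let $\cV=\{D\in W:D(\cO')=0\}$. This is an $\h$-stable $\cO$-submodule. Its fiber is the kernel of the map $V\subseteq\cH/\cL\to\cH/\cS$, which contains $\s/(\s\cap\cL)$. By Lemma~\ref{basic}(i), the subalgebra $\cV\cap\g$ is zero. Since $\dim W/\g<2N$, we get $\dim\s/(\s\cap\cL)\le1$.

Suppose that $\cS_1\not\subseteq\cL$. Then $\cS_1/\cN$ has a subalgebra of codimension one, so it is $\spl_2$, and $\cL/\cN$ lies in a Borel subalgebra of $\gl_2$. All irreducible restricted $\cL$-modules are then one dimensional, so $\dim\m\le N$. Moreover, $\h$ is of type $W$ or $H$ in two variables or of type $K$ in three, so $\dim\h\le2N'\le2N/p$. But $d\ge\dim\h/(\s\cap\cL)\ge3$, so $\dim\g\ge2(N-1)$. This is a contradiction.
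\end{proof}

We may now identify $\cO'$ with $\cO$. Then $W'=\cO\h\subseteq\cO\g=W$.

\begin{lemma}
The algebra $\g$ is of type $W$ or $S$, and $W'=W$.
\end{lemma}

\begin{proof}
In types $H$ and $K$, (C1) would give $\dim\m\le2$. This is impossible, because $\h$ acts faithfully on $\m$.

Suppose that $W'\ne W$. The fiber of $W/W'$ embeds in $\cH/(\h+\cS)$, which is a trivial $\cS$-module since $[\cH,\cH]\subseteq\h$. So $W/W'\cong\cO^j$ for some $j\ge1$, compatibly with both $\cO$ and $\h$. As $\g\not\subseteq W'$, we have $\g\cap W'=\h$, and $\m$ embeds in $\cO^j$.

The quotient $\cO^j/\m=W/(\g+W')$ has only trivial composition factors. In type $W$ it is zero. In type $S$, $\tilde\g/\g$ is trivial, and the divergence embeds $W/(\tilde\g+W')$ in the trivial module $\cO/\h\cO$, because $\dv(fx)=x(f)$ for $x\in\h$. Since $\h$ is perfect, $\m\supseteq(\h\cO)^j$. By irreducibility, $j=1$ and $\m=\h\cO$.

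Now $\cO=\h\cO+k\zeta$ and $1\notin\m$, so $\cO=\m\oplus k\zeta$. The line $k\zeta$ is $\cS$-stable and isomorphic to $\cO/\m$, so $\cS$ kills $\zeta$. Hence $\m$ contains an $\cS$-invariant unit $1+c\zeta$. The corresponding vector of $\m\subseteq W$ is $\cS$-invariant and does not lie in $\p W$. Therefore $W^\cH\cong V^\cS\ne0$, which contradicts (C1) for $\h$.
\end{proof}

\begin{theorem}\label{thcartan}
The generic pairs with $\g$ of Cartan type are those in items (i) and (ii) of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
We know that $\h\subsetneq\g\subseteq W$, and that both algebras are embedded in $W$ in the standard way. So $\h$ is not of type $W$.

\emph{Suppose that $\h$ is of type $S$ or $H$.} Then $\h$ preserves a volume form (in type $H$, the Pfaffian of its symplectic form). If $\g=W$, the corresponding divergence $W\to\cO$ has kernel $\h$ and irreducible image. The image is not $\cO$, so $\dim\h>(d-1)N$, against (C1).

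Now let $\g$ be of type $S$, and let $\sigma=\deg\zeta$. By (C2), $\g_{(\sigma-1)}=0$. Also by (C2), the graded algebra of $\h$ contains a simple graded algebra which has $V$ in degree $-1$ and is nonzero in degree $\sigma-3$. So there is a product $u$ of elements of $\ad\h$, of total filtration degree $\sigma-2$, whose leading term is nonzero on $V$. This product kills $\g_{(1)}$.

The irreducible $\s$-module $V$ is not a composition factor of $\g_{(0)}/\g_{(1)}\subseteq V\otimes V^*$, as the weights modulo $p$ show. So some $e$ in the enveloping algebra of $\s$ acts as $1$ on $V$ and as $0$ on $\g_{(0)}/\g_{(1)}$. Then $ue$ kills $\g_{(0)}$ but not $\h$. By transitivity $\m\not\subseteq\p W$, so $\g=\m+\g_{(0)}=\h+\g_{(0)}$. Thus $0\ne ue\,\h=ue\,\g=ue\,\m\subseteq\h\cap\m$, which is absurd.

\emph{Hence $\h$ is of type $K$}, and $d=2r+1$. If $\g=W$, then $\h=K$ because $\h$ is self-normalizing, so $p\nmid r+2$. Also $p\nmid r+1$, since otherwise $K\subsetneq S^{(1)}\subsetneq W$.

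If $\g$ is of type $S$, its divergence vanishes on $X_t\in\s$, which has trace $-(r+1)$ on $V$. So $p\mid r+1$ and $\h=K$. The divergence of $\g$ and the standard divergence differ by an $\cO$-linear map that vanishes on $K$, hence on $W=\cO K$. Thus $\g=S(2r+1;\un)^{(1)}$.

The converse is Theorem~\ref{contact}.
\end{proof}

\section{Special linear case}

We begin with two lemmas that also serve the later sections. For a simply connected simple group $H$, let $L(\lambda)$ and $\Delta(\lambda)$ be the irreducible module and the Weyl module of highest weight $\lambda$. Let $\lambda^*$ be the highest weight of $L(\lambda)^*$, and let $\ta$ be the highest root. Simple roots $\alpha_i$ and fundamental weights $\lambda_i$ are numbered as in Bourbaki. Dimensions of small irreducible modules are taken from \cite{Lub}.

\begin{lemma}\label{reduce}
Let $(\g,\h)$ be a generic pair with $\g$ classical. Then $\h$ is a classical restricted subalgebra, say $\h=\Lie H$ modulo its center. If $\g$ is $\psl(V)$, $\so(V)$ or $\fsp(V)$, then either $(\g,\h)=(\so_{n+1},\so_n)$ with $n\ge5$, or $\h$ is the image of $\Lie H$ acting on $V=L(\lambda)$ for a restricted weight $\lambda$.
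\end{lemma}

\begin{proof}
If $\h$ were of Cartan type, Lemmas~\ref{basic}(ii) and \ref{tools}(i) would give a nonzero sandwich in $\g$, and classical algebras have none. Being self-normalizing, $\h$ is restricted.

If $V$ is reducible, then $\h$ is the full stabilizer of an irreducible subspace, by maximality. This stabilizer is parabolic, or is a sum of two orthogonal or two symplectic algebras. It is simple only for $(\so_{n+1},\so_n)$, $n\geq5$.

Let $V$ be irreducible. For $\so(V)$ and $\fsp(V)$ it is a restricted $\h$-module, and we are done. For $\psl(V)$ it is a module for the universal central extension of $\h$, which is $\Lie H$ \cite{vdK}. Let $\chi$ be its $p$-character. If $\chi\ne0$, then after conjugation $\chi(e)\ne0$ for a root vector $e=e_\alpha$. Then $e$ is invertible on $V$, and $y=\frac12e^{-1}h_\alpha$ satisfies $[y,e]=1$. So $(\ad e)^5(y^5e)=-120e$, and $e\in(\ad e)^4\g$. Projecting onto $\h$ gives $e\in(\ad e)^4\h=0$, which is false. Hence $\chi=0$.
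\end{proof}

The pair $(\so_{n+1},\so_n)$ is clearly generic. In the other case, the trace form of $V$ is a nondegenerate form on $\g$. Its restriction to $\h$ is $\ell\kappa$, where $\kappa$ is the normalized (nondegenerate) invariant form of $\h$, and
\[
\ell=\tfrac12\sum_\nu\dim V_\nu\,\langle\nu,\ta^\vee\rangle^2
\]
is the \emph{Dynkin index}. That $p\nmid\ell$ yields a reductive pair is an observation of Serre; see \cite[\S3]{BMR}.

We use the result in characteristic zero in the following form \cite[Theorems 2.2, 3.3 and 4.4]{BEM11}. Up to diagram automorphisms, the data $(\g,H,\lambda)$ giving a generic pair with $V$ irreducible are those of Table~\ref{tab}, together with $(\so_5,A_1,4\lambda_1)$ and $(\so_8,B_3,\lambda_3)$. We call this the \emph{list}. The two extra entries give pairs isomorphic to $(\fsp_4,A_1)$ and $(\so_8,\so_7)$, also in characteristic $p$.

\begin{lemma}\label{crit}
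Let $V=L(\lambda)$ with $\lambda$ restricted, and let $\h\ne\g$ be the image of $\Lie H$ in $\g=\psl(V)$, $\so(V)$ or $\fsp(V)$.
\begin{itemize}
\item[(i)] If $(\g,\h)$ is generic, then $p\nmid\ell$ and $\m=\h^\perp\cong L(\mu)$ for a restricted weight $\mu\ne\ta$.
\item[(ii)] If $(\g,\h)$ is generic, $\g=\so(V)$ or $\fsp(V)$, and $\Delta(\lambda)$ is irreducible, then $(\g,H,\lambda)$ is in the list.
\item[(iii)] If $(\g,H,\lambda)$ is in the list and $p\nmid\ell$, then $(\g,\h)$ is generic.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Steinberg's tensor product theorem, the $H$-module $\g/\h$ is $L(\mu)$ with $\mu$ restricted. The maximal weights of $\g$ are $\lambda+\lambda^*$ for $\psl(V)$, $2\lambda$ for $\fsp(V)$, and the $2\lambda-\alpha_i$ with $\langle\lambda,\alpha_i^\vee\rangle\ne0$ for $\so(V)$. They have multiplicity one, so $\mu\ne\ta$. Hence $\m\not\cong\h\cong\h^*$, and $\m$ is orthogonal to $\h$.

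(ii) Here $\g$ has the same character as its analogue in characteristic zero. Each irreducible summand of the latter contributes at least one composition factor, so there are only two summands.

(iii) For the entries of the list, $\Delta(\lambda)$ has at most one composition factor besides $V$, and that factor is trivial. It is irreducible when $\g=\psl(V)$. So $\ell$ is the same as in characteristic zero, and $\g$ is a quotient of $\hat\g=\spl(\Delta(\lambda))$, $\wedge^2\Delta(\lambda)$ or $S^2\Delta(\lambda)$, respectively.

The module $\hat\g$ has a Weyl filtration. Indeed, this property holds for tensor products of Weyl modules \cite{Mat}, and passes to summands and to kernels of surjections between such modules \cite[II.4]{Jan}. By characters, the factors are $\Delta(\ta)$ and $\Delta(\mu)$, with $\mu$ as in characteristic zero. This $\mu$ is self-dual, and it is restricted because its coefficients are at most $6$.

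It follows that the head of $\g$ is contained in $L(\ta)\oplus L(\mu)$, and that $L(\mu)$ occurs at most once in $\g$. Since $\g=\h\oplus\h^\perp$, the module $\h^\perp$ has head $L(\mu)$. Being self-dual, it also has socle $L(\mu)$. Therefore $\h^\perp=L(\mu)$.
\end{proof}

\begin{theorem}
The generic pairs with $\g=\psl(V)$ are the entries of Table~\ref{tab} of this type with $p\nmid\ell$.
\end{theorem}

\begin{proof}
By the two lemmas, we need only show that $\lambda$ is in the list. If $\lambda=\lambda^*$, then $\h$ preserves a form, and $\h=\so(V)$ or $\fsp(V)$ by maximality.

Otherwise $H$ has type $A_n$, $D_n$ with $n$ odd, or $E_6$. Put $\mu=\lambda+\lambda^*$. If $\mu=\ta$, then $\h=\g$. So $\m=L(\mu)$.

We use Dynkin's method of chains \cite{Dyn}. Take a shortest chain in the diagram that joins the support of $\lambda$ to that of $\lambda^*$. Let it have $j\ge1$ nodes, and let $\gamma$ be the sum of its simple roots. The weight $\mu-\gamma$ is dominant, and its multiplicity in $\Delta(\mu)$ is $j$. Its multiplicity in $V\otimes V^*$ is at least $j+1$: subtract an initial segment of the chain from $\lambda$, and the rest from $\lambda^*$. So $\mu-\gamma$ is a dominant weight of $\h$ or of the trivial module, that is, $\ta$ or $0$. If $\mu=\gamma$, then $\mu$ is a dominant root and $\mu=\ta$. Hence $\mu=\ta+\gamma$.

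Since $\mu$ is dominant, all nodes outside the chain and adjacent to it lie in the support of $\ta$. Also $\gamma=\gamma^*$. In type $A_n$ the chain is therefore $\{1,\dots,n\}$ or $\{2,\dots,n-1\}$. Then $\mu$ is $2\lambda_1+2\lambda_n$ or $\lambda_2+\lambda_{n-1}$, and $\lambda$ is $2\lambda_1$ or $\lambda_2$ up to duality. In types $D_n$ and $E_6$ we have $\ta=\lambda_2$, so the chain is a component of the diagram with node $2$ removed. As $\lambda\ne\lambda^*$, this leaves only $\mu=\lambda_4+\lambda_5$ for $D_5$ and $\mu=\lambda_1+\lambda_6$ for $E_6$.
\end{proof}

\section{Orthogonal and symplectic cases}

Let $(\g,\h)$ be a generic pair with $\g=\so(V,b)$, $\dim V\geq5$, or $\g=\fsp(V,b)$, and with $V=L(\lambda)$. Define $R(u,v)\in\h$ by $\kappa(R(u,v),x)=b(xu,v)$ for all $x\in\h$. Put
\[
\rho(u,v,w,z)=b(R(u,v)w,z),\qquad \rho_0(u,v,w,z)=b(u,w)b(v,z)\mp b(u,z)b(v,w),
\]
with the upper sign in the orthogonal case. The next lemma is a form of the dichotomy between triple systems found in \cite[Lemmas 3.2 and 4.3]{BEM11}.

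\begin{lemma}\label{dich}
One of the following holds:
\begin{itemize}
\item[(I)] $R(u,v)w+R(v,w)u+R(w,u)v=0$ for all $u,v,w\in V$;
\item[(II)] for some $c\in k$, the form $\rho+c\rho_0$ is alternating (orthogonal case) or symmetric (symplectic case).
\end{itemize}
\end{lemma}

\begin{proof}
Identify $\g$ with $\wedge^2V$ or $S^2V$. By Lemma~\ref{crit}(i), $\rho$ and $\rho_0$ are a basis of the $\h$-invariant bilinear forms on $\g$. Let $\Pi$ be complete antisymmetrization or symmetrization, respectively. Then $\Pi\rho_0=0$, and $\Pi\rho=c'\rho+c\rho_0$ for some scalars. Applying $\Pi$ again shows that either $\Pi\rho=0$, which is (I), or $c'=1$, which gives (II).
\end{proof}

Call a positive root $\alpha$ a \emph{test root} if $a=\langle\lambda,\alpha^\vee\rangle$ satisfies $2\le a\le p-1$. One exists whenever $\lambda$ is not minuscule. Indeed, if no simple root is a test root, then $\langle\lambda,\cdot\,\rangle$ grows in steps of at most one along chains of positive coroots, so it takes the value $2$.

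For a test root $\alpha$, put $u=v_\lambda$ and $v=e_\alpha v_{-\lambda}$, where $v_{\pm\lambda}$ are extreme weight vectors. Then $R(u,v)$ has weight $\alpha$, and $\kappa(R(u,v),e_{-\alpha})=-a\,b(v_\lambda,v_{-\lambda})\ne0$. Moreover $e_{-\alpha}^2e_\alpha^2v_{-\lambda}=2a(a-1)v_{-\lambda}\neq0$. Hence
\begin{equation}\label{test}
b(u,v)=0,\qquad R(u,v)v\ne0 .
\end{equation}

\begin{theorem}
The generic pairs with $\g=\so(V)$ or $\fsp(V)$ are, up to isomorphism, $(\so_{n+1},\so_n)$ for $n\ge5$ and the entries of Table~\ref{tab} of these types with $p\nmid\ell$.
\end{theorem}

\begin{proof}
Again we must show that $\lambda$ is in the list. By Lemma~\ref{crit}(ii), this holds whenever $\Delta(\lambda)$ is irreducible. In particular, we may assume that $\lambda$ is not minuscule. Take $\alpha,u,v$ as in \eqref{test}.

\emph{Orthogonal case.} Under (II), $R(u,v)v$ is a multiple of $b(v,v)u$. So $b(v,v)\ne0$, and $\lambda=\alpha$ is a root.

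Under (I), $\h\oplus V$ is a $\mathbb Z_2$-graded Lie algebra with $[w,z]=R(w,z)$ on $V$. A proper nonzero ideal would meet both $\h$ and $V$ trivially, giving $V\cong\h$ and $\lambda=\ta$. If there is no such ideal, then $(\h\oplus V,\h)$ is itself a generic pair, and $\h\oplus V$ is classical by Lemma~\ref{trans}. The involutions of the classical algebras are classified as in characteristic zero \cite{Spr,Lev}. Those with simple even part and irreducible odd part give $(\so_{n+1},\so_n)$, $(\psl_n,\so_n)$, $(\psl_{2n},\fsp_{2n})$ and the five symmetric pairs of Theorem~\ref{main}(iv).

So $\lambda$ is a dominant root, or the highest weight of the odd part of one of these pairs. All such weights are in the list, except for those with $\h=\g$ and for $\lambda=\ta$ in type $A_n$, $n\ge2$. In that last case $\wedge^2V$ has two maximal weights, $2\ta-\alpha_1$ and $2\ta-\alpha_n$. Both differ from $\ta$, so the pair is not generic.

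\emph{Symplectic case.} Condition (I) gives $2R(u,v)v=-R(v,v)u$, and (II) gives $R(u,v)v=R(v,v)u$. Either way $R(v,v)\ne0$, so $2(\lambda-\alpha)$ is zero or a root. It is not zero, for otherwise $b(v,v)=-b(v_{-\lambda},e_\alpha^2v_{-\lambda})\ne0$.

A root is divisible by $2$ in the weight lattice only if it is a long root $\pm2\epsilon_i$ of $C_n$, $n\ge1$. Thus $H$ has type $C_n$, and $\lambda-\alpha=\pm\epsilon_i$ for every test root $\alpha$. This leaves three weights.
\begin{itemize}
\item $\lambda=3\epsilon_1$. Then $\Delta(\lambda)$ is irreducible.
\item $\lambda=2\epsilon_1+\epsilon_2$. The test root $\epsilon_1+\epsilon_3$ excludes $n\ge3$. For $n=2$, $\Delta(\lambda)$ is irreducible since $p>5$.
\item $\lambda=\epsilon_1+\epsilon_2+\epsilon_3$. For $n=3,4$, $\Delta(\lambda)$ is irreducible. For $n\ge5$, the weight $2\epsilon_1+\epsilon_2+\dots+\epsilon_5$ has multiplicity at least $3$ in $S^2V$, multiplicity $2$ in $\Delta(2\lambda)$, and multiplicity $0$ in $\h$. So the pair is not generic.\qedhere
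\end{itemize}
\end{proof}

\section{Exceptional case}

\begin{theorem}
The generic pairs with $\g$ exceptional are those in item (iv) of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Let $\g=\Lie G$; the prime $p$ is good for $G$. By Premet and Stewart \cite[Theorem 1.2]{PSt}, a simple maximal subalgebra of $\g$ is either a Witt algebra or $\Lie H$ for a maximal connected subgroup $H$. Lemma~\ref{reduce} excludes the Witt algebra.

As in Lemma~\ref{crit}, $\g/\h$ must be $L(\mu)$ with $\mu$ restricted. If $H$ has type $A_1$, the zero weight space of $\g$ then has dimension at most $2$, so $G=G_2$. The remaining simple maximal connected subgroups for $p>5$, and their actions on $\g$, are given by Liebeck and Seitz \cite[Corollary 2 and Section 10]{LS}. They are as follows.
\begin{itemize}
\item The five symmetric pairs. Here $\g/\h$ is irreducible and restricted, of dimension $16$, $26$, $42$, $70$ or $128$.
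\item $(G_2,A_2)$, $(E_6,A_2)$, $(E_8,A_8)$ and $(E_8,B_2)$. Here the character of $\g/\h$ is a sum of two Weyl characters, so $\g/\h$ is reducible.
\item $(G_2,A_1)$, $(E_7,A_2)$ and, for $p\ne7$, $(E_6,G_2)$. Here $\g/\h$ has the character of $\Delta(10\lambda_1)$, $\Delta(4\lambda_1+4\lambda_2)$ and $\Delta(\lambda_1+\lambda_2)$, respectively. For $p\ge11$ these weights lie in the closure of the lowest alcove, so the modules are irreducible and restricted. For $p=7$ the first weight is not restricted, and the second module, of dimension $125$, has a simple head of dimension $117$.
\item $(F_4,G_2)$ for $p=7$. Here $\g/\h=L(\lambda_1+\lambda_2)$, of dimension $38$.
\end{itemize}
In all the irreducible cases $\g/\h\not\cong\h^*$. The Killing form of $\g$ is nondegenerate, so it is nondegenerate on $\h$, and $\g=\h\oplus\h^\perp$.
\end{proof}

This completes the list in Theorem~\ref{main}. In every case $\m\not\cong\h$; in (i) and (ii) this is clear from the dimensions. So $\Hom_\h(\m,\h)=0$, and the complement is unique.

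\section{Appendix}

\subsection{Coinduced modules}\label{coind}
For restricted Lie algebras $\cA_0\subseteq\cA$ and a restricted $\cA_0$-module $F$, put $\Coind_{\cA_0}^\cA F=\Hom_{u(\cA_0)}(u(\cA),F)$. This functor is exact and can be computed in stages. The algebra $\Coind_{\cA_0}^\cA k$ is a truncated polynomial algebra in $\dim\cA/\cA_0$ variables.

We use the following standard facts (see \cite{Blo} and \cite[Chapters 2 and 3]{Str}). Let $\cA$ be a restricted algebra of derivations of a local commutative algebra $(\cO,\p)$. Let $\cA_0$ be the stabilizer of $\p$, and let $J$ be the largest $\cA$-stable ideal in $\p$. Then $\cO/J\cong\Coind_{\cA_0}^\cA k$. We call $\cA$ \emph{transitive} if $J=0$. In that case, taking the fiber $E\mapsto E/\p E$ is an equivalence from $\cO$-modules with a compatible restricted $\cA$-action to restricted $\cA_0$-modules. Its inverse is coinduction.

\subsection{Lie algebras of Cartan type}\label{cartan}
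The description below and the facts (C1), (C2) are taken from \cite[Chapters 4--7]{Str}, \cite[\S3]{PS} and \cite{Skr}.

Let $\cO=\cO(d;\un)$ be a divided power algebra, of dimension $N=p^{|\un|}$, with maximal ideal $\p$ and socle $k\zeta$. As an algebra it is a truncated polynomial algebra in $|\un|$ variables. Let $W=W(d;\un)$ be the algebra of special derivations, filtered by the order of vanishing, and let $V=W/\p W$. A simple algebra $\fa$ of Cartan type is the last term of the derived series of an algebra $\tilde\fa\subseteq W$ of one of these kinds:
\begin{itemize}
\item $\tilde\fa=W$ (type $W$);
\item $\tilde\fa=K(d;\un)$ (type $K$);
\item $\tilde\fa$ is the annihilator of a closed nondegenerate form $\omega\in\eta\,\Omega^j(d;\un)$, where $j=d\ge3$ (type $S$) or $j=2$ (type $H$).
\end{itemize}
Here $\eta$ is a unit of the completed divided power algebra whose logarithmic differential lies in $\Omega^1(d;\un)$. Let $\cA$ be the $p$-closure of $\fa$ in $\Der\cO$, and let $\cA_0$ be the stabilizer of $\p$ in $\cA$.

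\begin{itemize}
\item[(C1)] $\fa+\p W=W$, the algebra $\cA$ is transitive, and $\fa$ has zero centralizer in $\Der\cO$. The dimension of $\fa$ is $dN$ in type $W$, is $(d-1)(N-1)$ or $(d-1)N$ in type $S$, and lies between $N-2$ and $N$ in types $H$ and $K$.
\item[(C2)] In the standard filtration, $\fa_{(0)}=\fa\cap\p W$. The term $\fa_{(1)}\ne0$ is $\cA_0$-stable, consists of $\ad$-nilpotent elements, and contains all sandwiches. The quotient $\fa_{(0)}/\fa_{(1)}$ is $\gl(V)$, $\spl(V)$ or $\fsp(V)$ in types $W$, $S$, $H$, and is $\csp$ of the contact hyperplane in type $K$. For $X=S$ or $H$, the associated graded algebra lies between the simple algebra $X(d;\un)^{(2)}$ and $X(d;\un)$. If $\sigma=\deg\zeta$, then $X(d;\un)^{(2)}$ is nonzero in degree $\sigma-3$, and $S(d;\un)$ is zero in degrees $\ge\sigma-1$.
\end{itemize}

Define a free $\cO$-module $M$ and an $\fa$-equivariant map $\phi\colon M\to\tilde\fa$ as follows. In type $W$, take $M=W$ and $\phi=\mathrm{id}$. In type $K$, take $M=W/\cD\cong\cO$ and $\phi(f)=X_f$. In types $S$ and $H$, take $M=\eta\,\Omega^{j-2}(d;\un)$ and $\iota_{\phi(q)}\omega=\mathrm dq$. In types $H$ and $K$, $M$ has rank one, and either $\phi$ is injective or $M=\cO$ and $\ker\phi=k$. In either case $M$ is a restricted $\cA$-module. Moreover:
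\begin{itemize}
\item[(C3)] $\phi(\fa M)\subseteq\fa\subseteq\phi(M)$ and $M=\fa M+\zeta M$. Likewise $\cO=\fa\cO+k\zeta$.
\item[(C4)] The vector field $\phi(fq)-f\phi(q)$ is $\cO$-linear in $q$, is a derivation in $f$, and kills $f$. In particular, $\phi(I^iM)\subseteq I^{i-1}W$ for every ideal $I$.
\end{itemize}
Indeed, $\fa$ is a perfect ideal of $\tilde\fa$, and $\iota_{[D,E]}\omega=\mathrm d\,\iota_D\iota_E\omega$ for $D,E\in\tilde\fa$. This gives the inclusions in (C3). The equalities hold because every partial derivative is the leading term of an element of $\fa$. Property (C4) is immediate from the definitions.

\begin{lemma}\label{tools}
Let $\fa$ be simple of Cartan type.
\begin{itemize}
\item[(i)] For $z\in\p$, every $c\in\fa\cap\phi(z^{p-1}M)$ acts with square zero on every irreducible restricted $\cA$-module. There are nonzero elements $c$ of this kind.
\item[(ii)] The derived algebra of $\fa_{(0)}/\fa_{(1)}$ is spanned by the images of elements $x\in\fa_{(0)}$ with $x^p=0$ and $x\notin(\ad x)^4\fa$.
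\item[(iii)] Let $x\in\fa\setminus\fa_{(0)}$ with $x^p=0$. In type $S$, assume also that $x\in[x,\fa]$. Then $x\in(\ad x)^4\fa$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An element of $\cA_0$ that kills $V$ raises the filtration of $W$, so it is $p$-nilpotent by (C1). Hence every irreducible restricted $\cA_0$-module is a composition factor of a tensor power of $V$. An irreducible restricted $\cA$-module embeds in a module coinduced from such a factor. So it is a composition factor of a tensor power $E$ of $W$ over $\cO$. Since $c\in z^{p-2}W$, we have $c(z^iE)\subseteq z^{i+p-3}E$. Thus $c^2E\subseteq z^{2p-6}E=0$, because $p\ge7$.

For a nonzero example, let $z$ be a variable and take $c=\phi(z^{p-1}q)$ with $q$ a suitable basis element. Outside type $W$, correct $z^{p-1}q$ by an element of $\zeta M$ as in (C3); this does not change the leading term.

(ii) Let $z\ne0$ be a linear form in the variables, not involving $t$ in type $K$. In type $W$, take $x=zD$ with $D$ constant and $D(z)=0$. Otherwise take $x=\phi(z^2q)$. By (C3), since $\zeta\in z^{p-1}\cO$, we can arrange that $x\in\fa$ without changing its linear part. The resulting images include all nilpotent operators of rank one in the derived algebra, and these span it.

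By (C4), $x(z^i\cO)\subseteq z^{i+1}\cO$ for all $i\ge0$. So $x^p=0$. Moreover, every element of $(\ad x)^4W$ maps $\cO$ into $z^3\cO$, and so has zero linear part.

(iii) Choose $z\in\p$ with $x(z)$ invertible. Then $x^{p-1}(z^{p-1})$ is a unit killed by $x$, so $f=x^{p-2}(z^{p-1})/x^{p-1}(z^{p-1})$ satisfies $x(f)=1$.

There is $q\in M$ with $\phi(q)=x$ and $xq=0$. In types $W$ and $K$ this holds because $\phi$ is injective. In type $H$, any preimage satisfies $xq=\iota_x\iota_x\omega=0$. In type $S$, write $x=[x,y]$ and take $q=\iota_x\iota_y\omega$. Now $(\ad x)^5\phi(f^5q)=120x$, and $[x,\phi(f^5q)]\in\fa$ by (C3).
\end{proof}

\section{Epilogue}

Table~\ref{tab} lists the pairs in Theorem~\ref{main}(iii) that act irreducibly on $V=L(\lambda)$. The LY-algebra is $\m=\h^\perp\cong L(\mu)$. Where the table writes $\mu=2\lambda-\alpha_i$, the index $i$ is the one for which $\lambda$ is a multiple of $\lambda_i$. The values of $\ell$ come from Dynkin's formula $\ell=(\lambda,\lambda+2\delta)\dim\Delta(\lambda)/\dim H$, where $\delta$ is half the sum of the positive roots and $(\ta,\ta)=2$.

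\begin{table}[htb]
\caption{Generic pairs in $\psl(V)$, $\so(V)$ and $\fsp(V)$. An entry occurs if and only if $p\nmid\ell$.}\label{tab}
\small
\begin{tabular}{lllll}
\hline
$\g$&$\h$&$\lambda$&$\mu$&index $\ell$\\ \hline
$\psl(V)$&$\so_n$, $n\ge5$&$\lambda_1$&$2\lambda_1$&$2$\\
&$\fsp_{2n}$, $n\ge2$&$\lambda_1$&$\lambda_2$&$1$\\
&$\psl_n$, $n\ge2$&$2\lambda_1$&$2\lambda_1+2\lambda_{n-1}$&$n+2$\\
&$\psl_n$, $n\ge5$&$\lambda_2$&$\lambda_2+\lambda_{n-2}$&$n-2$\\
&$D_5$&$\lambda_4$&$\lambda_4+\lambda_5$&$4$\\
&$E_6$&$\lambda_1$&$\lambda_1+\lambda_6$&$6$\\ \hline
$\so(V)$&$G_2$&$\lambda_1$&$\lambda_1$&$2$\\
&$\so_n$, $n\ge7$&$\ta$&$2\lambda-\alpha_i$&$2(n-2)$\\
&$\fsp_{2n}$, $n\ge2$&$\ta$&$2\lambda-\alpha_i$&$2(n+1)$\\
&$G_2,F_4,E_6,E_7,E_8$&$\ta$&$2\lambda-\alpha_i$&$8,18,24,36,60$\\
&$\so_n$, $n\ge5$&$2\lambda_1$&$2\lambda-\alpha_i$&$2(n+2)$\\
&$\fsp_{2n}$, $n\ge3$&$\lambda_2$&$2\lambda-\alpha_i$&$2(n-1)$\\
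&$B_4,F_4,C_4,A_7$&$\lambda_4$&$2\lambda-\alpha_i$&$4,6,14,20$\\
&$D_8$&$\lambda_8$&$2\lambda-\alpha_i$&$32$\\ \hline
$\fsp(V)$&$A_1$&$3\lambda_1$&$2\lambda$&$10$\\
&$C_3,A_5$&$\lambda_3$&$2\lambda$&$5,6$\\
&$D_6$&$\lambda_6$&$2\lambda$&$8$\\
&$E_7$&$\lambda_7$&$2\lambda$&$12$\\ \hline
\end{tabular}
\end{table}

The module $V$ can be smaller than in characteristic zero. For $p\mid n$, the entries $(\so_n,2\lambda_1)$ and $(\fsp_{2n},\lambda_2)$ lose a trivial composition factor, so they give LY-algebras whose dimensions differ from those of their namesakes in \cite{BEM11}.

The statement of Theorem~\ref{main} is false for $p=5$. In that characteristic, for $H=C_2$ and $\lambda=\lambda_1+\lambda_2$, one has $\dim L(\lambda)=12$ and $\dim L(2\lambda)=68$ \cite{Lub}. So $\fsp_{12}=\fsp_4\oplus L(2\lambda)$ is a further generic pair. We have not classified the generic pairs for $p\le5$. Nor have we treated, in prime characteristic, the adjoint and non-simple types of \cite{BEM09}.

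\end{document}
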